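# A short proof of the Donkin–Geranios criterion for infinitesimal injectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donkin and Geranios determined which injective polynomial modules for a classical or quantum general linear group remain injective over the first Frobenius kernel. We prove their criterion, in full generality, from one adjunction and one computation with the last row of the generic matrix. In the classical case the same proof covers every Frobenius kernel.

## 1. The theorem

Let $k$ be a field and $n\ge 1$. Fix $q\in k$ and an integer $e$ such that either

* $e\ge2$ and $q$ is a primitive $e$th root of unity, or
* $q=1$, $k$ has characteristic $p>0$, and $e=p^r$ with $r\ge1$.

Let $G$ be the quantum general linear group of degree $n$ of Dipper and Donkin [DD]. Its coordinate algebra is the localisation at the determinant of a bialgebra $A$ with generators $c_{ij}$ and coproduct $\Delta c_{ij}=\sum_s c_{is}\otimes c_{sj}$. For $q=1$, $G$ is the usual $\mathrm{GL}_n$. A *module* means a finite-dimensional right comodule. A $G$-module is *polynomial* if its coefficients lie in $A$.

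Let $\bar G$ be the classical $\mathrm{GL}_n$, with coordinates $x_{ij}$. The Frobenius morphism $F:G\to\bar G$ is given by $x_{ij}\mapsto c_{ij}^e$, and $M^F$ denotes the pullback of a $\bar G$-module $M$. The Frobenius kernel $K\le G$ is defined by the equations $c_{ij}^e=\delta_{ij}$.

For dominant $\mu\in\mathbb Z^n$, let $L(\mu)$ be the simple module of highest weight $\mu$. For a partition $\lambda$ with at most $n$ parts, let $I(\lambda)$ be the injective hull of $L(\lambda)$ among polynomial modules. Write $\bar L(\mu)$ and $\bar I(\lambda)$ for the corresponding $\bar G$-modules.

A weight $\alpha$ is *restricted* if $\alpha_1-\alpha_2,\dots,\alpha_{n-1}-\alpha_n,\alpha_n$ all lie in $\{0,\dots,e-1\}$. The *divisibility index* of a nonzero polynomial module $V$ is the largest $m$ such that $V\otimes\det^{-m}$ is polynomial. Throughout,
$$N=(n-1)(e-1).$$

**Theorem.** *Let $\lambda$ be a partition with at most $n$ parts, and write $\lambda=\alpha+e\beta$ with $\alpha$ restricted and $\beta$ a partition. Then $I(\lambda)$ is injective over $K$ if and only if*
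$$\alpha_1+e\cdot\operatorname{div.ind}\bar I(\beta)\ \ge\ N.$$

### Previous work

For the first Frobenius kernel, that is, for $q\neq1$ or $r=1$, this is the main theorem of Donkin and Geranios [DG1, Theorem 4.1]. Theirs is the only proof I know of.

They prove necessity from a description of the $K$-socle of $I(\lambda)$ in [DG2], a factorisation of its character, the highest weights of the injective indecomposable $KT$-modules ($T$ the diagonal torus), and good filtrations with reciprocity. For sufficiency they also use block theory and a dimension comparison of $KT$-injective hulls. For $e=p^r$, a separate spectral sequence argument reduces the question to $r$ instances of the first-kernel criterion [DG1, Proposition 4.3].

### What is new

The contribution is the proof. It uses no $KT$-module theory, character factorisation, good filtrations, reciprocity, blocks or spectral sequences, and it assumes no lemma of [DG1] or [DG2]. There are two steps.

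1. One adjunction places every $I(\lambda)$ between two explicit modules (Proposition 1). The inequality says exactly that the larger one is polynomial. In that case $I(\lambda)$ splits off from it, which gives sufficiency.
2. A computation in the last row of $(c_{ij})$, applied to a single vector of the smaller module, gives necessity (Lemma 2).

The argument is unchanged for $e=p^r$, where it gives a single inequality. It also computes the divisibility index of $I(\lambda)$ whenever $I(\lambda)$ is injective over $K$ (Corollary 3).

Several ideas are borrowed. Finding injectives inside a tensor product with the Steinberg module goes back to Humphreys and Verma [HV], and our larger module is a variant of the one in [DG1]. The smaller module and its embedding occur in [DG2, Lemma 3.2]; we reprove the embedding. The adjunction is standard Clifford theory, as used for the Steinberg component in [J, II.10.5] and [An].

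## 2. Standard facts

Let $H\le K$ be the lower triangular subgroup, defined by $c_{ij}=0$ for $i<j$. We write $\tau:V\to V\otimes k[H]$ for the coaction of $H$, and $V^\mu$ for a weight space. We use the following foundational facts. For $q=1$ they are in [J, I.6, I.9, II.2, II.3, II.10.2, II.A.3]; references for the quantum case are given below.

**(S1) Weights.** The simple $G$-modules are the $L(\mu)$, and all weights of $L(\mu)$ are $\le\mu$ in the dominance order. The weights of any module are stable under permutation of entries. There is a nonzero $u\in L(\mu)$ of weight $(\mu_n,\dots,\mu_1)$ with $\tau(u)=u\otimes c_{11}^{\mu_n}\cdots c_{nn}^{\mu_1}$. A module is polynomial if and only if all its composition factors are labelled by partitions, equivalently all its weights have nonnegative entries. See [D1] and [DSY, Lemma 4.2].

**(S2) Invariants.** For a $G$-module $V$, the fixed space $V^K$ is a $G$-submodule. It is the pullback along $F$ of a unique $\bar G$-module structure on the same space. See [D1, §§1, 3].

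**(S3) Simple modules.** The $L(\mu)$ with $\mu$ restricted are absolutely simple and pairwise non-isomorphic over $K$. For $\mu$ restricted and $\gamma$ dominant, $L(\mu+e\gamma)\cong\bar L(\gamma)^F\otimes L(\mu)$. See [D2, §3.1 and 3.2(5)]. The order of the two factors is immaterial, since characters determine composition factors.

**(S4) The Steinberg module.** Put $\sigma=(e-1)(n-1,\dots,1,0)$. Then $\mathrm{St}=L(\sigma)$ is simple and injective over $K$. See [D2, 3.2(12)].

**(S5) The subgroup $H$.** The ordered monomials in the $c_{ij}$, $i\ge j$, with exponents in $\{0,\dots,e-1\}$ form a basis of $k[H]$. This follows from the monomial basis in [DSY, Lemma 3.3] and the centrality of the $c_{ij}^e$ [DD]. Injective $K$-modules are injective over $H$, because $k[K]^*$ is free over its Hopf subalgebra $k[H]^*$ [NZ].

For any module $V$, let $d(V)$ be the least entry of any weight of $V$, with $d(0)=\infty$. By (S1), this is also the least *last* entry of a weight, and $V$ is polynomial if and only if $d(V)\ge0$. Hence **$d$ is the divisibility index on nonzero polynomial modules**. The same holds for $\bar G$. Since the entries of the weights of $L(\mu)$ lie between $\mu_n$ and $\mu_1$, we have
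$$
\begin{gathered}
d(L(\mu))=\mu_n,\qquad d(L(\mu)^*)=-\mu_1,\\
d(V\otimes W)=d(V)+d(W),\qquad d(M^F)=e\,d(M).
\end{gathered}\tag{1}
$$

We identify $\operatorname{Hom}_k(W,S)$ with $S\otimes W^*$. With this order of factors, the identity
$$\operatorname{Hom}(V,Z\otimes X^*)\cong\operatorname{Hom}(V\otimes X,Z)\tag{2}$$
holds for comodules over any Hopf algebra.

## 3. Two embeddings

Fix $\lambda=\alpha+e\beta$ as in the Theorem. Since $\alpha$ is restricted, $\sigma-\alpha$ is dominant. Put
$$\bar I=\bar I(\beta),\qquad X=L(\sigma-\alpha),\qquad Y=\bar I^F\otimes\mathrm{St}\otimes X^*.$$
As $\sigma_1=N$ and $\sigma_n=0$, (1) gives
$$d(X)=-\alpha_n>-e,\qquad d(Y)=\alpha_1+e\,d(\bar I)-N.\tag{3}$$

**Proposition 1.** *There are embeddings of $G$-modules*
$$\bar I^F\otimes L(\alpha)\ \hookrightarrow\ I(\lambda)\ \hookrightarrow\ Y.$$

*Proof.* For $G$-modules $S$ and $W$, the module $\operatorname{Hom}_K(W,S)=(S\otimes W^*)^K$ is the pullback of a $\bar G$-module, by (S2). Let $\Phi_SW$ be the dual of that $\bar G$-module. For any $\bar G$-module $M$, taking $K$-invariants first gives natural isomorphisms
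$$\operatorname{Hom}_G(W,M^F\otimes S)\cong\big(M^F\otimes(S\otimes W^*)^K\big)^G\cong\operatorname{Hom}_{\bar G}(\Phi_SW,M).\tag{4}$$

*The first embedding.* Take $S=L(\alpha)$ and $W=L(\mu+e\gamma)$, with $\mu$ restricted and $\gamma$ dominant. By (S3), $\Phi_SW$ is $\bar L(\gamma)$ if $\mu=\alpha$, and is zero otherwise. So (4) shows that $\bar I^F\otimes L(\alpha)$ has simple socle $L(\lambda)$. Being polynomial, it embeds in $I(\lambda)$.

*The second embedding.* Take $S=\mathrm{St}$ and put $Z=\bar I^F\otimes\mathrm{St}$. We claim that
$$\operatorname{Hom}_G(-,Z)\ \text{ is exact on modules } W \text{ with } d(W)>-e.\tag{5}$$
The functor $\Phi_{\mathrm{St}}$ is exact by (S4), and $\bar I$ is injective among polynomial modules. By (4), it is therefore enough to show that $\Phi_{\mathrm{St}}W$ is polynomial for such $W$.

Let $\gamma$ be a weight of $\Phi_{\mathrm{St}}W$. Then some nonzero $K$-map $W\to\mathrm{St}$ shifts weights by $-e\gamma$. This map is onto, as $\mathrm{St}$ is simple over $K$. Hence $\sigma+e\gamma$ is a weight of $W$. Its last entry is $e\gamma_n$, so $e\gamma_n>-e$, and thus $\gamma_n\ge0$. This proves (5).

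If $V$ is polynomial, then $d(V\otimes X)>-e$ by (3). So (2) and (5) show that
$$V\longmapsto\operatorname{Hom}_G(V,Y)\cong\operatorname{Hom}_G(V\otimes X,Z)$$
is exact on polynomial modules. The module $L(\lambda)\otimes X$ has highest weight $\sigma+e\beta$, so it has the composition factor
$$L(\sigma+e\beta)\cong\bar L(\beta)^F\otimes\mathrm{St}\subseteq Z.$$
By (5), $\operatorname{Hom}_G(L(\lambda)\otimes X,Z)\ne0$. Thus there is a nonzero map $L(\lambda)\to Y$, and by exactness it extends to $I(\lambda)$. The extension is injective because it is injective on the socle. ∎

## 4. The last row

The constant $N$ is the degree of $c_{n1}^{e-1}\cdots c_{n,n-1}^{e-1}$. The next lemma is a coordinate version of a familiar fact: the socle of a free module over a truncated polynomial ring is the image of the top monomial.

**Lemma 2.** *Let $V$ be a polynomial $G$-module that is injective over $K$. Let $0\ne v\in V^\xi$ satisfy $\tau(v)=v\otimes g$, where $g\in k[H]$ is a monomial in $c_{11},\dots,c_{nn}$. Then $\xi_n\ge N$.*

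*Proof.* The defining relations of $A$ preserve the number of factors from each row and from each column. Hence $\deg c_{ij}=\delta_{in}-\delta_{jn}$ defines a grading of $A$, and it descends to $k[H]$. There $c_{n1},\dots,c_{n,n-1}$ have degree $1$ and the other nonzero generators have degree $0$. Let $J\subseteq k[H]$ be the sum of the components of degree less than $N$.

In $k[H]$ the $c_{ii}$ are invertible and group-like. Put
$$f=g\,c_{nn}^{-N}\,c_{n1}^{e-1}\cdots c_{n,n-1}^{e-1}.$$
By (S5), $f$ is nonzero of degree $N$, so $f\notin J$. For $j<n$, the coproduct $\Delta c_{nj}$ is $c_{nn}\otimes c_{nj}$ plus terms whose second factor has degree $0$. Therefore
$$\Delta f\equiv g\otimes f\pmod{k[H]\otimes J}.$$
By (S5), $V$ is injective over $H$. So the $H$-map $kg\to V$ sending $g$ to $v$ extends to an $H$-map $\phi:k[H]\to V$. Then
$$\tau(\phi(f))=(\phi\otimes1)\Delta f\equiv v\otimes f\pmod{V\otimes J}.\tag{6}$$

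On the other hand, $V$ is polynomial, so its $G$-coaction takes values in $\bigoplus_\mu V^\mu\otimes A_\mu$, where $A_\mu$ is spanned by the monomials with $\mu_i$ factors from row $i$ for each $i$. (This is coassociativity, with the middle factor restricted to the diagonal torus.) The image of $A_\xi$ in $k[H]$ lies in degrees at most $\xi_n$. If $\xi_n<N$, the $V^\xi$-component of $\tau(\phi(f))$ therefore lies in $V^\xi\otimes J$. This contradicts (6). ∎

## 5. Proof of the Theorem

*Sufficiency.* Suppose $\alpha_1+e\,d(\bar I)\ge N$. By (3), $Y$ is polynomial, so the embedding $I(\lambda)\hookrightarrow Y$ splits. Over $K$, the module $Y$ is a direct sum of copies of $\mathrm{St}\otimes X^*$, which is injective by (S4) and (2). Hence its summand $I(\lambda)$ is injective over $K$.

*Necessity.* Suppose $I(\lambda)$ is injective over $K$. Choose $0\ne w\in\bar I$ of a weight $\gamma$ with $\gamma_n=d(\bar I)$, and choose $u\in L(\alpha)$ as in (S1). By Proposition 1, we may regard $v=w\otimes u$ as a vector of $I(\lambda)$. Since $H$ acts trivially on $\bar I^F$,
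$$\tau(v)=v\otimes c_{11}^{\alpha_n}\cdots c_{nn}^{\alpha_1}.$$
The weight of $v$ has last entry $\alpha_1+e\,d(\bar I)$. By Lemma 2, this is at least $N$. ∎

The argument also gives the following refinement. For $n=2$ and the first Frobenius kernel, compare [DG1, Lemma 5.4].

**Corollary 3.** *For every $\lambda=\alpha+e\beta$ as in the Theorem,*
$$\operatorname{div.ind}I(\lambda)\ \ge\ \alpha_1+e\cdot\operatorname{div.ind}\bar I(\beta)-N,$$
*with equality if and only if $I(\lambda)$ is injective over $K$.*

*Proof.* Put $m=d(I(\lambda))$. The right side is $d(Y)$, and $m\ge d(Y)$ by Proposition 1. If equality holds, then $d(Y)\ge0$ and the Theorem applies. Conversely, suppose $I(\lambda)$ is injective over $K$. Then $I(\lambda)\otimes\det^{-m}$ is polynomial and injective over $K$. Lemma 2, applied to $v\otimes1$ with $v$ as above, gives $\alpha_1+e\,d(\bar I)-m\ge N$, that is, $m\le d(Y)$. ∎
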